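\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,url}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainThmA}{Theorem~\ref{thm:ranked}}
\newtheorem*{MainThmB}{Theorem~\ref{thm:converse}}
\newtheorem*{MainThmC}{Theorem~\ref{thm:rect}}
\newtheorem*{MainThmD}{Theorem~\ref{thm:stair}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pro}{Pro}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\togpro}{TogPro}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FT}{\mathrm{FT}}

\title[$P$-strict promotion is rowmotion exactly for ranked posets]
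{$P$-strict promotion is rowmotion exactly for ranked posets,
with applications to cyclic sieving of flagged tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $P$-strict promotion is in equivariant bijection with rowmotion for
every restriction function if and only if the poset $P$ is ranked. For ranked $P$,
this removes the column-adjacency hypothesis from a theorem of Bernstein, Striker,
and Vorland. For general $P$, that theorem turns out to be false. We then prove the
cyclic sieving conjectures for both families of flagged tableaux in their paper:
the Propp--Hopkins conjecture on staircase plane partitions, previously known for
heights one and two, and the conjecture on rotation of multitriangulations stated
by Serrano and Stump.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Promotion has been matched with rowmotion in a sequence of widening settings: two-row
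tableaux in \cite{SW}, increasing tableaux in \cite{DPS}, and increasing labelings of a
finite poset in \cite{DSV}. The widest is that of J.~Bernstein, J.~Striker, and
C.~Vorland \cite{BSV}. They identified promotion on $P$-strict labelings with
restriction function $R$ with a toggle action on partitions of a poset built from $P$
and $R$. Their second main theorem passes from this toggle action to rowmotion under a
hypothesis called \emph{column-adjacency}, which holds when $R$ is given by upper and
lower bounds but can fail for other $R$. The theorem was applied further in \cite{BSV2}.

Here we find the right hypothesis for this passage. Column-adjacency is neither
necessary nor sufficient. If $P$ is ranked, promotion corresponds to rowmotion for every
$R$, and if $P$ is not ranked, there is an $R$ for which the two actions have different
orbit structures. We also settle the cyclic sieving conjectures that \cite{BSV}
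translates across this correspondence.

The paper is organized as follows. Section~\ref{sec:ex} gives a motivating example,
Sections~\ref{sec:pro} and~\ref{sec:row} recall the two actions, and
Section~\ref{sec:results} states our results. Section~\ref{sec:main} proves the two main
theorems. Section~\ref{sec:app} treats cyclic sieving.

\subsection{An example}\label{sec:ex}
The terms used here are defined in the next two subsections. Let $P$ be the pentagon
with covers $a\lessdot b\lessdot c\lessdot e$ and $a\lessdot d\lessdot e$, and consider
its $13$ strictly increasing labelings with labels in $\{1,\dots,5\}$. Thus $\ell=1$,
and the sets $R(a),\dots,R(e)$ are $\{1,2\},\{2,3\},\{3,4\},\{2,3,4\},\{4,5\}$. Writing
$p_k$ for $(p,k)$, the poset $\Gamma(P,R)$ has six elements and covers
\[
a_1\lessdot b_2\lessdot c_3\lessdot e_4,\qquad a_1\lessdot d_2,\qquad
d_3\lessdot d_2,\qquad d_3\lessdot e_4 .
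\]
Each cover changes the subscript by one, so column-adjacency holds. Recording an order
ideal by its maximal elements, rowmotion is the $13$-cycle
\begin{multline*}
\emptyset\to a_1d_3\to b_2d_2\to c_3\to d_3\to a_1\to b_2d_3\\
\to c_3d_2\to e_4\to d_2\to b_2\to c_3d_3\to d_2e_4\to\emptyset .
\end{multline*}
Recording a labeling $f$ by the word $f(a)f(b)f(c)f(d)f(e)$, promotion has the $5$-cycle
\[
23445\to12334\to12325\to12445\to13435\to23445 .
\]
So there is no equivariant bijection. This is a counterexample to
\cite[Theorem~2.20 and Corollary~2.24]{BSV}. It is also a counterexample to
\cite[Theorem~4.19]{DSV}, on which those statements rest. We know of no earlier
correction. The tableau applications in \cite{BSV} and the graded case in \cite{BSV2}
concern ranked $P$, so Theorem~\ref{thm:ranked} supplies the bijections they need.

\subsection{Promotion on $P$-strict labelings}\label{sec:pro}
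We follow the notation of \cite{BSV}. All posets are finite. A poset $P$ is
\textbf{ranked} if there is a map $\rk:P\to\ZZ$ with $\rk(p')=\rk(p)+1$ whenever
$p\lessdot p'$. It is \textbf{graded with $n$ ranks} if every maximal chain has $n$
elements.

\begin{definition}
Let $u,v:P\to\{0,\dots,\ell\}$ be order-reversing and order-preserving, respectively,
with $u+v\le\ell$. A \textbf{restriction function} $R$ gives each $p\in P$ a finite
nonempty set $R(p)\subset\ZZ$ of labels. A \textbf{$P$-strict labeling} chooses
$f(p,i)\in R(p)$ for $u(p)<i\le\ell-v(p)$, strictly increasing in $p$ and weakly
increasing in $i$. These labelings form the set $\cL_{P\times[\ell]}(u,v,R)$; we omit
$u,v$ when both are zero. We always take $R$ \textbf{consistent}: each label in each
$R(p)$ occurs at $p$ in some labeling.
\end{definition}

\begin{definition}
Suppose $k<k'$ are consecutive labels in $R(p)$. Among the entries $f(p,\cdot)$, consider
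the $k$'s that can be raised and the $k'$'s that can be lowered without changing any
$f(p',\cdot)$ with $p'\ne p$. The \textbf{Bender--Knuth involution} $\rho_k$ exchanges
the numbers of these two kinds of entries, for all such $p$. \textbf{Promotion} is
$\pro=\cdots\circ\rho_2\circ\rho_1\circ\rho_0\circ\cdots$.
\end{definition}

\subsection{Rowmotion on $Q$-partitions}\label{sec:row}

\begin{definition}
Let $B$ be an order-preserving map to $\{0,\dots,\ell\}$ from a subset of a poset $Q$
containing all minimal and maximal elements. Call the elements of this subset
\textbf{marked} and the others \textbf{free}. Let $\cA^B(Q)$ be the set of
order-preserving maps $\sigma:Q\to\ZZ$ extending $B$. For free $x$, the \textbf{toggle}
$\tau_x$ replaces $\sigma(x)$ by
$\min_{y\gtrdot x}\sigma(y)+\max_{z\lessdot x}\sigma(z)-\sigma(x)$.
\textbf{Rowmotion} $\row$ toggles each free element once, from top to bottom.
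\end{definition}

We write $\cA^\ell(Q)$ when the marked elements are an adjoined minimum and maximum with
values $0$ and $\ell$. We identify $\sigma\in\cA^1(Q)$ with the order ideal of $Q$ on
which $\sigma=0$. Then $\row(I)$ is generated by the minimal elements of $Q\setminus I$
\cite{CF}.

\begin{definition}[\cite{DSV}]\label{def:gamma}
The poset $\Gamma(P,R)$ consists of the pairs $(p,k)$ with $k\in R(p)$ and
$k\neq\max R(p)$. It has two kinds of covers $(p,k)\lessdot(p',k')$.
\begin{enumerate}
\item \textbf{Vertical}: $p=p'$, and $k$ is the next label after $k'$ in $R(p)$.
\item \textbf{Horizontal}: $p\lessdot p'$, the largest label of $R(p)$ below $k'$ is $k$,
and $k'$ is the largest label of $R(p')$ with this property.
\end{enumerate}
The chain of elements with first coordinate $p$ is the \textbf{fiber} of $p$.
\end{definition}

Let $\hat R$ be obtained by adjoining a new least and a new greatest label to each
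$R(p)$, as in \cite[Definition~2.4]{BSV}. Let $\hat B$ mark the top and bottom of the
fiber of $p$ in $\Gamma(P,\hat R)$ with the values $\ell-u(p)$ and $v(p)$.
\textbf{Toggle-promotion} $\togpro$ toggles the free elements $(p,k)$ in increasing order
of $k$. The following result is not affected by Section~\ref{sec:ex}.

\begin{theorem}[{\cite[Theorem~2.8 and Proposition~2.27]{BSV}}]\label{thm:BSV}
There is an explicit bijection
$\Phi:\cL_{P\times[\ell]}(u,v,R)\to\cA^{\hat B}(\Gamma(P,\hat R))$ with
$\Phi\circ\pro=\togpro\circ\Phi$. If $u=v=0$, the target is identified, together with its
toggles, with $\cA^\ell(\Gamma(P,R))$.
\end{theorem}

\subsection{Summary of main results}\label{sec:results}
Recall that \emph{column-adjacency} asks that $|k-k'|=1$ for each cover
$(p,k)\lessdot(p',k')$ between elements whose values are not forced. Our first main
theorem places no condition on $R$.

\begin{MainThmA}
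If $P$ is ranked, then for all $\ell,u,v,R$, the set $\cL_{P\times[\ell]}(u,v,R)$ under
$\pro$ is in explicit equivariant bijection with $\cA^{\hat B}(\Gamma(P,\hat R))$ under
$\row$.
\end{MainThmA}

Our second main theorem shows that this holds for no other poset.

\begin{MainThmB}
Suppose $P$ is not ranked, and let $m>|P|$. There is a consistent $R$ such that $\row^m$
on $\cA^1(\Gamma(P,R))$ has exactly $m$ more fixed points than $\pro^m$ on
$\cL_{P\times[1]}(R)$.
\end{MainThmB}

We next describe the applications. Let $\FT(\lambda,b)$ be the set of semistandard
tableaux of shape $\lambda$ with entries at most $b_i$ in row $i$. These are $P$-strict
labelings for a chain $P$. Let $\Delta_n$ be the positive root poset of type $A_n$, let
$sc_n=(n,n-1,\dots,1)$, and put\footnote{This is the polynomial of \cite{SS,HKP}. In the
product displayed in \cite[Conjecture~4.31]{BSV}, the index $i$ should run from $2$ to
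$n+1$.}
\[
\Cat_\ell(q)=\prod_{1\le i\le j\le n}\frac{1-q^{i+j+2\ell}}{1-q^{i+j}}\qquad(n,\ell\ge1).
\]

\begin{MainThmC}
The triples $(\cA^\ell(\Delta_n),\langle\row\rangle,\Cat_\ell)$ and
$(\FT(\ell^n,(2,4,\dots,2n)),\langle\pro\rangle,\Cat_\ell)$ exhibit cyclic sieving for
the cyclic group of order $2n+2$.
\end{MainThmC}

This was conjectured by J.~Propp and S.~Hopkins; see \cite[Conjectures~4.31 and
4.32]{BSV} and \cite[Conjecture~4.23]{PPSS}. The case $\ell=1$ is due to D.~Armstrong,
C.~Stump, and H.~Thomas \cite{AST}. The case $\ell=2$ was proved recently by Hopkins,
J.~Kim, and S.~Pfannerer \cite{HKP}.

\begin{MainThmD}
Let $N=n+2\ell+1$. The $\ell$-triangulations of an $N$-gon under rotation, and the set
$\FT(sc_n,(\ell+1,\dots,\ell+n))$ under $\pro$, exhibit cyclic sieving with polynomial
$\Cat_\ell$ for the cyclic group of order $N$.
\end{MainThmD}

This is \cite[Conjecture~1.7]{SS}, the type $A$ case of \cite[Open Problem~9.2]{CLS}, and
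\cite[Conjectures~4.40 and 4.42]{BSV}. It is listed as open in \cite{HKP}. The case
$\ell=1$ is known \cite{RSW}, as is the count for the half-turn \cite{RS}.

\section{$P$-strict promotion and rowmotion}\label{sec:main}
In this section we prove the two main theorems. Both come from viewing an orbit as an
array indexed by poset elements and time.

\subsection{Preliminary definitions}

\begin{definition}
A \textbf{delay} $\delta$ assigns an integer to each cover of $Q$. A
\textbf{$\delta$-history} is a sequence $(s_t)_{t\in\ZZ}$ of maps $Q\to\ZZ$ extending $B$
such that, for each free $x$ and each $t$,
\begin{equation}\label{eq:hist}
\beta_t(x)\le s_t(x)\le\alpha_t(x)\quad\text{and}\quad
s_t(x)+s_{t+1}(x)=\alpha_t(x)+\beta_t(x),
\end{equation}
where $\alpha_t(x)=\min_{y\gtrdot x}s_{t+1+\delta(x,y)}(y)$ and
$\beta_t(x)=\max_{z\lessdot x}s_{t-\delta(z,x)}(z)$.
\end{definition}

The delay on a cover involving a marked element plays no role.

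\begin{lemma}\label{lem:hist}
Let $c$ toggle each free element once. For free $x\lessdot y$, put $\delta(x,y)=0$ if $y$
is toggled before $x$, and $\delta(x,y)=-1$ otherwise. Then the $\delta$-histories are
exactly the sequences $(c^t\sigma)_{t\in\ZZ}$ with $\sigma\in\cA^B(Q)$.
\end{lemma}

\begin{proof}
Apply $c$ to $c^t\sigma$. When $x$ is toggled, its neighbors that come earlier have their
values at time $t+1$, and the others have their values at time $t$. So $\tau_x$ uses the
minimum $\alpha_t(x)$ and the maximum $\beta_t(x)$, and \eqref{eq:hist} holds.

Conversely, take a history and a cover $x\lessdot y$ whose ends are not both marked. One
of $s_t(x)\le\alpha_t(x)$ and $\beta_t(y)\le s_t(y)$ gives $s_t(x)\le s_t(y)$. Hence
$s_t\in\cA^B(Q)$, and induction along the toggle order gives $s_{t+1}=c(s_t)$.
\end{proof}

Thus $\row$ has delay $0$. Going up a vertical cover decreases $k$, while going up a
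horizontal cover increases it. So $\togpro$ has the delay $\delta_{\pro}$ that is $0$ on
vertical covers and $-1$ on horizontal covers.

\begin{lemma}\label{lem:shift}
Let $w:Q\to\ZZ$, and put $\delta^w(x,y)=\delta(x,y)+w(x)-w(y)$. The rule
$s'_t(x)=s_{t+w(x)}(x)$ is a bijection from $\delta$-histories to $\delta^w$-histories,
and it commutes with translation in $t$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:hist} for $s'$ at $(x,t)$ is the same as \eqref{eq:hist} for $s$ at
$(x,t+w(x))$.
\end{proof}

\begin{remark}
Shifting time in this way is the \emph{recombination} of D.~Einstein and Propp \cite{EP},
extended by Vorland \cite{V}. It parallels the conjugacy criterion for Coxeter elements
in \cite{EE}. Our observation is that the shift should be taken from $P$, not from
$\Gamma(P,\hat R)$.
\end{remark}

\subsection{First main theorem: ranked posets}

\begin{theorem}\label{thm:ranked}
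If $P$ is ranked, then for all $\ell,u,v,R$, the set $\cL_{P\times[\ell]}(u,v,R)$ under
$\pro$ is in equivariant bijection with $\cA^{\hat B}(\Gamma(P,\hat R))$ under $\row$.
Explicitly,
\[
\Theta(\sigma)(p,k)=\bigl(\row^{\rk(p)}\sigma\bigr)(p,k)
\]
defines a permutation $\Theta$ of $\cA^{\hat B}(\Gamma(P,\hat R))$ with
$\Phi^{-1}\Theta\circ\row=\pro\circ\,\Phi^{-1}\Theta$.
\end{theorem}

\begin{proof}
Take $\delta=0$ and $w(p,k)=\rk(p)$. Then $\delta^w$ is $0$ on vertical covers and $-1$
on horizontal covers, so $\delta^w=\delta_{\pro}$. By Lemmas~\ref{lem:hist}
and~\ref{lem:shift}, $\Theta$ is a bijection with
$\Theta\circ\row=\togpro\circ\Theta$. Now apply Theorem~\ref{thm:BSV}.
\end{proof}

\begin{example}
Let $P$ be the chain $p\lessdot p'$, with $R(p)=\{1,2,3,5\}$, $R(p')=\{2,4,6\}$, and
$\ell=1$. Then $\Gamma(P,R)$ is a pentagon, so it is not ranked, and column-adjacency
fails. Written as labelings, the orbits of $\row$ and $\pro$ are
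\[
56,\,36,\,24,\,16,\,34,\,26,\,14,\,12\qquad\text{and}\qquad
56,\,34,\,26,\,14,\,36,\,24,\,12,\,16 .
\]
The second comes from the first by advancing the label of $p'$ one step.
\end{example}

\subsection{Second main theorem: posets that are not ranked}

\begin{theorem}\label{thm:converse}
Suppose $P$ is not ranked, and let $m>|P|$. There is a consistent $R$ such that $\row^m$
on $\cA^1(\Gamma(P,R))$ has exactly $m$ more fixed points than $\pro^m$ on
$\cL_{P\times[1]}(R)$.
\end{theorem}

The proof takes three lemmas. We locate an obstruction to being ranked, choose $R$ so
that $\Gamma(P,R)$ is a stretched copy of it, and count periodic histories.

\begin{definition}
A \textbf{necklace} is a poset partitioned into \textbf{valleys}, \textbf{peaks}, and
graded, possibly empty, \textbf{sides}. Each side $X$ has one valley $a$ and one peak $b$.
The order is generated by the orders of the sides and the relations $a<b$ and $a<x<b$ for
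$x\in X$. We allow two shapes.
\begin{enumerate}
\item A \textbf{theta} has one valley, one peak, and at least two sides, all nonempty.
\item A \textbf{crown} has valleys $a_1,\dots,a_c$ and peaks $b_1,\dots,b_c$, with
$c\ge2$. Its sides are $U_i$, from $a_i$ to $b_i$, and $V_i$, from $a_i$ to $b_{i+1}$,
with indices modulo $c$.
\end{enumerate}
The \textbf{length} $\lambda(X)$ of a side is its number of ranks plus one. Integer
weights on the sides are \textbf{balanced} modulo $m$ if they are all congruent (for a
theta), or if the sums over the $U_i$ and over the $V_i$ are congruent (for a crown). The
\textbf{incidence graph} joins each side to its valley and its peak.
\end{definition}

\begin{lemma}\label{lem:find}
If $P$ is not ranked and $m>|P|$, then $P$ has a convex subposet that is a necklace whose
lengths are not balanced modulo $m$.
\end{lemma}

\begin{proof}
Suppose first that some interval is not graded, and let $[a,b]$ be a minimal one. For
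$a<x<b$, the intervals $[a,x]$ and $[x,b]$ are graded, so all maximal chains of $[a,b]$
through $x$ have the same length. Comparable elements give the same length. Grouping the
$x$ by this length makes $[a,b]$ a theta whose sides have distinct lengths, all less than
$m$.

Now suppose all intervals are graded. For $x\le y$, let $\rho(x,y)=-\rho(y,x)$ be the
length of $[x,y]$. Consider cyclic sequences $z_1,\dots,z_r$ with consecutive terms
comparable, and call $\sum_j\rho(z_j,z_{j+1})$ the value. Since $P$ is not ranked, some
value is nonzero. Among sequences of nonzero value, choose one with $r$ minimal, and then
with $\sum_j|\rho(z_j,z_{j+1})|$ minimal.

We have $r\ge4$, since otherwise the terms lie in a chain. Nonconsecutive terms are
incomparable, since otherwise the sequence splits into two shorter ones, one of nonzero
value. So the terms alternate between valleys and peaks. Take as sides the open intervals
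between consecutive terms.

Let $x$ lie in the side with valley $a$ and peak $b$. If $x\le z$ for a term $z\neq b$,
then $a<z$, so $z$ is the other neighbor of $a$. Replacing $a$ by $x$ then keeps the
value and lowers $\sum|\rho|$, a contradiction. With the dual argument, this shows that
$a$ and $b$ are the only terms comparable to $x$. Hence comparable elements of sides have
the same valley and the same peak, and so lie in the same side. The terms and sides
therefore form a crown. It is convex, because an element between two of its elements lies
between a valley and a peak, and these must be consecutive. Finally,
$\sum\lambda(U_i)-\sum\lambda(V_i)$ is plus or minus the value, so it is nonzero, and its
absolute value is at most $|P|$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $S$ be the necklace of Lemma~\ref{lem:find}. There is a consistent $R$ such that
$\Gamma(P,R)$ is a necklace with the same incidence graph, each of whose sides $\tilde X$
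has $m-1$ ranks. Moreover, there is a $w$ such that $\delta_{\pro}^w$ equals
$-\lambda(X)$ on the covers from $\tilde X$ to its peak, and equals $0$ on all other
covers.
\end{lemma}

\begin{proof}
\emph{The labels.} In a theta, call every side \emph{self-owned}. In a crown, some side
is nonempty, and we number so that $U_c\ne\emptyset$. Call $U_c$ self-owned. For $i<c$,
say that $a_i$ \emph{owns} $U_i$ and $b_{i+1}$ owns $V_i$. Say that $a_c$ owns $V_c$.

For $x\in S$, we take $R(x)=\{x^-\}\cup M(x)\cup\{x^+\}$ with $x^-<M(x)<x^+$. The set
$M(x)$ has $m-\lambda(X)$ elements if $x$ owns $X$ or is minimal in a self-owned side
$X$. Otherwise it is empty. We order all these labels so that the following hold.
\begin{enumerate}
\item[(L1)] The maps $x\mapsto x^-$ and $x\mapsto x^+$ are strictly increasing, and every
$x^-$ is below every $y^+$.
\item[(L2)] If a valley $a$ owns $X$ and has other side $X'$, then $y^-<M(a)<z^-$ for $y$
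in $X$ or its peak, and $z$ in $X'$ or its peak.
\item[(L3)] If a peak $b$ owns $X$ and has other side $X'$, then $z^+<M(b)<y^+$ for $y$
in $X$ or its valley, and $z$ in $X'$ or its valley.
\item[(L4)] If $x$ lies in a self-owned side, then $M(x)$ is above every $y^-$ and below
every $y^+$.
\end{enumerate}
This is clearly possible for a theta. For a crown, list the labels $x^-$ by taking the
valleys first and then the blocks $K_i=V_{i-1}\cup U_i\cup\{b_i\}$ for $i=1,\dots,c$, each
along a linear extension. Insert $M(a_i)$ after $K_i$ for $i<c$, and insert $M(a_c)$
after $K_1$. Next list the sets in (L4). Finally list the labels $x^+$ by taking the
blocks $K'_i=\{a_i\}\cup U_i\cup V_i$ for $i=c,\dots,1$, each along a linear extension,
and then the peaks. Insert $M(b_{i+1})$ between $K'_{i+1}$ and $K'_i$ for $i<c$.

Give each element outside $S$ a single label, increasing along a linear extension. Put
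this label below all labels of $S$ if the element is below some element of $S$, and above
them otherwise. Since $S$ is convex, these labels impose no constraint, and they
contribute nothing to $\Gamma(P,R)$. By (L1), any label of $x\in S$ extends to a labeling:
use $y^+$ for $y>x$ and $y^-$ for the other $y\in S$. So $R$ is consistent.

\emph{The covers.} Let $x\lessdot y$ lie in the union of a side $X$ with its valley and
peak. Let $(x,k)$ be the top of the fiber of $x$, so $k=x^-$, unless $x$ is a valley not
owning $X$, in which case let it be the bottom. Let $(y,k')$ be the bottom of the fiber
of $y$, unless $y$ is a peak not owning $X$, in which case let it be the top, so
$k'=y^-$. We claim that $(x,k)\lessdot(y,k')$ is the only horizontal cover between these
fibers. Let $k_*$ and $k'_*$ be the next labels after $k$ in $R(x)$ and after $k'$ in
$R(y)$. By Definition~\ref{def:gamma}, it suffices to check that
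\[
k<y^-,\qquad x^+<k'_*,\qquad k'<k_* .
\]
The first inequality follows from (L1) and (L2), and the second from (L1) and (L3). For
the third, note that $k_*=x^+$ unless $x$ owns $X$ or is minimal in the self-owned side
$X$, and then $k_*=\min M(x)$. Likewise $k'=y^-$ unless $y$ owns $X$ or is minimal in the
self-owned side $X$, and then $k'=\max M(y)$. These two exceptions never occur together.
So the third inequality reads $y^-<x^+$, or $y^-<\min M(x)$, or $\max M(y)<x^+$, and it
holds by (L1)--(L4).

It follows that $\Gamma(P,R)$ is a necklace. Its valleys are the bottoms of the valley
fibers, and its peaks are the tops of the peak fibers. The side $\tilde X$ consists of
the fibers over $X$, together with the rest of the fiber of the owner, if there is one.
So $\tilde X$ comes from $X$ by adding a chain of $m-\lambda(X)$ elements below or above
it, or by stretching each minimal element by that amount. In each case it is graded with
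$m-1$ ranks.

\emph{The shift.} Let $r_X$ be the rank function on $X$ with its valley and peak, taking
the values $0$ and $\lambda(X)$ at these two elements. Put $w(p,k)=-r_X(p)$ on
$\tilde X$, and $w=0$ on valleys and peaks. A horizontal cover raises $r_X$ by one and a
vertical cover preserves it. So $\delta^w_{\pro}$ vanishes except on the covers into a
peak, where it equals $-\lambda(X)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $Q$ be a necklace whose sides all have $m-1\ge1$ ranks, and let $\ell=1$. Let $\delta$
equal $\delta_X$ on the covers from each side $X$ to its peak, and $0$ elsewhere. Let
$h(\delta)$ count the $\delta$-histories with $s_{t+m}=s_t$ for all $t$. If the
$\delta_X$ are not balanced modulo $m$, then $h(0)-h(\delta)=m$.
\end{lemma}

\begin{proof}
The inequalities in \eqref{eq:hist} force all values to lie in $\{0,1\}$. By
\eqref{eq:hist}, a peak never has value $0$ at two consecutive times, and a valley never
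has value $1$ at two consecutive times.

Fix a side $X$ with valley $a$ and peak $b$. Let $I_t$ be the order ideal of $X$ on which
$s_t=0$. Condition \eqref{eq:hist} on $X$ leaves three possibilities:
\begin{itemize}
\item $s_{t+1+\delta_X}(b)=0$, and $I_t=I_{t+1}=X$;
\item $s_t(a)=1$, and $I_t=I_{t+1}=\emptyset$;
\item neither value occurs, and $I_{t+1}=\row_X(I_t)$.
\end{itemize}
Call the first two \emph{pauses}. As $X$ is graded, the orbit $\mathcal O$ of $\emptyset$
under $\row_X$ adds one rank at a time. It has size $m$ and contains $X$.

Suppose a history of period $m$ has a pause on $X$. Then $I_t$ stays in $\mathcal O$, and
it returns to its start after fewer than $m$ applications of $\row_X$. So every step is a
pause. Then $b$ always has value $0$ or $a$ always has value $1$, which is impossible.
Hence there are no pauses: every peak always has value $1$ and every valley always has
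value $0$.

A history of period $m$ is therefore given by a fixed point $I_0$ of $\row_X^m$ on each
side, subject to \eqref{eq:hist} at the valleys and peaks. If $I_0\in\mathcal O$, define
its \emph{phase} $\theta_X\in\ZZ/m$ by $I_0=\row_X^{\theta_X}(\emptyset)$. The condition
fails at a valley exactly when its sides are all empty at some time, that is, when they
all have phases and these are equal. It fails at a peak exactly when, for some $t$, we
have $I_{t-\delta_X}=X$ for each of its sides. This says that they all have phases and
the $\theta_X-\delta_X$ are equal.

For a set $Y$ of valleys and peaks, let $n_\delta(Y)$ count the choices that fail at every
element of $Y$. Then $h(\delta)=\sum_Y(-1)^{|Y|}n_\delta(Y)$. If $Y$ omits a valley or
peak, the incidence graph restricted to $Y$ and the sides is a forest. A component
meeting $Y$ contributes a factor $m$, since one phase determines the rest. An isolated
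side contributes the number of fixed points of $\row_X^m$. So $n_\delta(Y)=n_0(Y)$. If $Y$
contains all valleys and peaks, then $|Y|$ is even and $n_0(Y)=m$, while $n_\delta(Y)=0$
because $\delta$ is not balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $R$ from Lemma~\ref{lem:realize}. By Lemma~\ref{lem:hist}, $\row^m$ has $h(0)$ fixed
points. By Theorem~\ref{thm:BSV} and Lemmas~\ref{lem:hist} and~\ref{lem:shift}, $\pro^m$
has $h(\delta)$ fixed points, where $\delta_{\tilde X}=-\lambda(X)$. These weights are
not balanced modulo $m$, so Lemma~\ref{lem:count} applies.
\end{proof}

\begin{corollary}
The set $\cL_{P\times[\ell]}(u,v,R)$ under $\pro$ is in equivariant bijection with
$\cA^{\hat B}(\Gamma(P,\hat R))$ under $\row$ for all $\ell,u,v,R$ if and only if $P$ is
ranked.
\end{corollary}

\begin{remark}
The sets $R(p)$ in Lemma~\ref{lem:realize} are generally not intervals. We do not know
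whether every poset that is not ranked already fails for some global upper bound on the
labels, as the pentagon does.
\end{remark}

\section{Applications to cyclic sieving of flagged tableaux}\label{sec:app}
In this section we prove Theorems~\ref{thm:rect} and~\ref{thm:stair}. Chains are ranked,
so Theorem~\ref{thm:ranked} applies to flagged tableaux. In both proofs, the fixed point
counts and the values of $\Cat_\ell$ are expressed by Toeplitz determinants.

\begin{definition}[\cite{RSW}]
Let $c$ generate an action of a cyclic group of order $L$ on a finite set $X$, and let
$F$ be a polynomial. The triple $(X,\langle c\rangle,F)$ exhibits \textbf{cyclic sieving}
if, for each $d\mid L$ and each primitive $d$th root of unity $\zeta$, the map $c^{L/d}$
has $F(\zeta)$ fixed points.
\end{definition}

\subsection{Preliminaries on Toeplitz determinants}
Let $\varphi$ be a continuous function on the unit circle with $\varphi(1/z)=\varphi(z)$
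and Fourier coefficients $\varphi_j$. Let
$I_m=\{-\frac{m-1}2,-\frac{m-3}{2},\dots,\frac{m-1}2\}$. The matrix
$(\varphi_{i-j})_{i,j\in I_m}$ commutes with the reflection $j\mapsto-j$. Let
$D_m(\varphi)$ be its determinant, and let $D_m^\pm(\varphi)$ be its determinants on the
two eigenspaces of the reflection. Thus $D_m=D_m^+D_m^-$. Empty determinants equal $1$.

For a sign $\varepsilon$, let $\nu$ be the dimension of the corresponding eigenspace, and
define $\alpha,\beta,\kappa$ by the table
\[
\begin{array}{c|cccc}
(m,\varepsilon)&(\text{odd},+)&(\text{odd},-)&(\text{even},+)&(\text{even},-)\\\hline
(\alpha,\beta,\kappa)&(0,0,2)&(1,1,1)&(0,1,1)&(1,0,1)
\end{array}
\]
so that $m=2\nu+\alpha+\beta-1$. The eigenspace has an orthogonal basis consisting of the
functions $z^j+\varepsilon z^{-j}$ for $0<j\in I_m$, together with $1$ in the first case.
These functions equal $(z^{1/2}-z^{-1/2})^\alpha(z^{1/2}+z^{-1/2})^\beta$ times monic
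polynomials in $z+z^{-1}$ of degrees $0,\dots,\nu-1$. So Andr\'eief's identity gives, with
$z_j=e^{\mathrm i\theta_j}$,
\begin{equation}\label{eq:heine}
D_m^\varepsilon(\varphi)=\frac{\kappa}{\nu!}\int_{[0,\pi]^\nu}
\prod_{i<j}(2\cos\theta_i-2\cos\theta_j)^2
\prod_j|1-z_j|^{2\alpha}|1+z_j|^{2\beta}\varphi(z_j)\,\frac{d\theta_j}{2\pi}.
\end{equation}
By Weyl's integration formula, $D^-_{2\ell+1}(\varphi)$ and $D^-_{2\ell}(\varphi)$ are the
Haar averages of $\prod_{j=1}^\ell\varphi(z_j)$ over the compact groups
$\mathrm{Sp}(2\ell)$ and $\mathrm{SO}(2\ell+1)$, respectively, where the $z_j^{\pm1}$ are
the paired eigenvalues. Put $\psi_p(z)=|1-z|^{2p}$, and let $[m\text{ odd}]$ be $1$ or $0$
according as $m$ is odd or even.

The next lemma collects classical manipulations. Part (c) is the determinantal form of
E.~Rains' description of powers of random matrices \cite{Rains}.

\begin{lemma}\label{lem:toep}
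\begin{enumerate}
\item[(a)] $D^-_{m+1}(\varphi)=2^{-[m\text{ odd}]}D_m^+(|1-z|^2\varphi)$.
\item[(b)] $D_m(\varphi(-z))=D_m(\varphi)$. If $m$ is even, then
$D_m^+(\varphi(-z))=D^-_m(\varphi)$.
\item[(c)] Let $C$ range over the classes of $I_m$ modulo $d$. Then
\[
D_m^\varepsilon(\varphi(z^d))=\prod_{\{C,-C\},\ C\ne-C}D_{|C|}(\varphi)
\prod_{C=-C}D^\varepsilon_{|C|}(\varphi).
\]
\item[(d)] For $0<T<1$,
\[
D_m^\varepsilon\bigl(|1+Tz|^{-2s}\bigr)=(1-T^2)^{-\nu(2s-m)}
\Bigl(\frac{1+T}{1-T}\Bigr)^{(\alpha-\beta)\nu}
D_m^\varepsilon\bigl(|1-Tz|^{2(s-m)}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{eq:heine}, and (b) follows by substituting
$\theta_j\mapsto\pi-\theta_j$. For (c), the matrix of $\varphi(z^d)$ is block diagonal.
The block of $C$ is the matrix of $\varphi$ of size $|C|$, and the reflection carries it
to the block of $-C$.

For (d), substitute $z=(y-T)/(1-Ty)$ in \eqref{eq:heine}. This preserves the upper
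semicircle. With $y=e^{\mathrm i\eta}$ and $g=|1-Ty|^2$, we have
\begin{gather*}
|1+Tz|^2=\frac{(1-T^2)^2}{g},\qquad |1\mp z|^2=\frac{(1\pm T)^2|1\mp y|^2}{g},\qquad
d\theta=\frac{1-T^2}{g}\,d\eta,\\
\cos\theta_i-\cos\theta_j=\frac{(1-T^2)^2(\cos\eta_i-\cos\eta_j)}{g_ig_j}.
\end{gather*}
Each $g_j$ appears with exponent $s-2(\nu-1)-1-\alpha-\beta=s-m$. The constant factor is
$(1-T^2)^{\nu(2\nu-1-2s)}(1+T)^{2\alpha\nu}(1-T)^{2\beta\nu}$, which equals the one
stated.
\end{proof}

\begin{lemma}\label{lem:cat}
Let $\zeta$ be a primitive $d$th root of unity.
\begin{enumerate}
\item[(a)] If $n=pd$, then $\Cat_\ell(\zeta)=D^-_{2\ell+1}(\psi_p(z^d))$.
\item[(b)] If $n+1=pd$, then $\Cat_\ell(\zeta)=D^+_{2\ell}(\psi_p(z^d))$.
\item[(c)] Let $b\in\{0,\dots,d-1\}$ be congruent to $n$ modulo $d$, and let $A_b(c)$
count the pairs $1\le i\le j\le b$ with $i+j\equiv c\pmod d$. If $A_b(-2\ell)>A_b(0)$,
then $\Cat_\ell(\zeta)=0$.
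\end{enumerate}
\end{lemma}

\begin{proof}
The average of $\prod_{i=1}^n\det(1-x_ih)$ over $h\in\mathrm{Sp}(2\ell)$ is
$(x_1\cdots x_n)^\ell$ times the character of $\mathrm{Sp}(2n)$ of highest weight
$(\ell^n)$; see \cite{BG}. This character is
\[
\det(x_i^{\ell+j}-x_i^{-\ell-j})_{i,j=1}^n\big/\det(x_i^{j}-x_i^{-j})_{i,j=1}^n .
\]
At $x_i=q^i$, these are type $C$ Vandermonde determinants in the variables $q^{\ell+j}$
and $q^j$, and their ratio is $q^{-\ell n(n+1)/2}\Cat_\ell(q)$. Hence
\[
\Cat_\ell(q)=D^-_{2\ell+1}\Bigl(\prod_{i=1}^n(1-q^iz)(1-q^i/z)\Bigr).
\]
At $q=\zeta$, the product is $\psi_p(z^d)$ in case (a), and it is $\psi_p(z^d)/|1-z|^2$ in
case (b). In the latter case, apply Lemma~\ref{lem:toep}(a).

For (c), the order of vanishing at $\zeta$ is $A_n(-2\ell)-A_n(0)$. Now $2A_n(c)$ is the
number of $(i,j)\in[n]^2$ with $i+j\equiv c$, plus the number of $i\in[n]$ with
$2i\equiv c$. Replacing $n$ by $n+d$ adds $2n+d+\gcd(2,d)$ to this total for every even
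$c$. So we may replace $n$ by $b$.
\end{proof}

\subsection{Rectangular flagged tableaux}

\begin{theorem}\label{thm:rect}
The triples $(\cA^\ell(\Delta_n),\langle\row\rangle,\Cat_\ell)$ and
$(\FT(\ell^n,(2,4,\dots,2n)),\langle\pro\rangle,\Cat_\ell)$ exhibit cyclic sieving for
the cyclic group of order $2n+2$.
\end{theorem}

We use the following known result.

\begin{theorem}[\cite{FK,W,PPSS,HKP}]\label{thm:spin}
Let $V$ be the spin representation of $G=\mathrm{Spin}(2\ell+1)$. The invariant space
$(V^{\otimes(2n+2)})^G$ has a basis indexed by $\cA^\ell(\Delta_n)$ on which the cyclic
shift of tensor factors acts as $\row$, up to one global sign.
\end{theorem}

In detail, B.~Fontaine and J.~Kamnitzer \cite{FK} and B.~Westbury \cite{W} give a basis
indexed by the highest weight elements of weight zero in the tensor power of the crystal.
Up to a global sign, the shift permutes it by crystal promotion. For the spin crystal,
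these elements are $\ell$-fans of Dyck paths, and crystal promotion is toggling
$\cA^\ell(\Delta_n)$ from left to right; see \cite{PPSS} and \cite[Sections~2
and~3]{HKP}. That action is conjugate to $\row$ \cite{SW}. This route to cyclic sieving is
taken in \cite{PPSS} and discussed in \cite{HKP}. What we add is the evaluation of the
traces for all $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
For these flagged tableaux, $\Gamma(P,R)\cong\Delta_n$ \cite[Lemma~4.27]{BSV}. By
Theorem~\ref{thm:ranked}, it suffices to treat the first triple.

Write $2n+2=ds$, and let $\zeta$ be a primitive $d$th root of unity. By
Theorem~\ref{thm:spin}, $\row^s$ has $|t|$ fixed points, where $t$ is the trace of the
$s$th power of the shift on the invariants. This power permutes the tensor factors in $s$
cycles of length $d$. The character of $V$ is $\chi=\prod_j(z_j^{1/2}+z_j^{-1/2})$.
Averaging over the compact form of $G$ gives
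\[
t=\int\chi(g^d)^s\,dg=D^-_{2\ell}(f),\qquad\text{where } f(z)=(z^{d/2}+z^{-d/2})^s .
\]
Here $f$ is a Laurent polynomial, because $ds$ is even.

\textbf{Case $s=2p$:} Here $n+1=pd$ and $f(z)=\psi_p(-z^d)$, so $t>0$. By
Lemma~\ref{lem:toep}(b), $t=D^+_{2\ell}(f(-z))$. If $d$ is odd, this is
$D^+_{2\ell}(\psi_p(z^d))$. If $d$ is even, it is $D^+_{2\ell}(\psi_p(-z^d))$. In that case
no class $C$ of half-integers modulo $d$ has $C=-C$, so Lemma~\ref{lem:toep}(b,c) lets us
delete the minus sign. Either way, $t=\Cat_\ell(\zeta)$ by Lemma~\ref{lem:cat}(b).

\textbf{Case $s$ odd:} Write $d=2e$, so that $n+1=es$. Since $f(-z)=\pm f(z)$,
Lemma~\ref{lem:toep}(b) gives $t^2=|D_{2\ell}(f)|$. The entry $f_{i-j}$ vanishes unless
$i-j\equiv e\pmod{2e}$.

Suppose $e\nmid\ell$. Then some two classes of $I_{2\ell}$ modulo $2e$ that differ by $e$
have different sizes, so $t=0$. In Lemma~\ref{lem:cat}(c) we have $b=e-1$. Thus
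$A_b(0)=0$, while $A_b(-2\ell)>0$ because $-2\ell$ is congruent to one of
$2,4,\dots,2e-2$. So $\Cat_\ell(\zeta)=0$ as well.

Suppose $\ell=ae$. After permuting rows and columns, the matrix has $2e$ diagonal blocks,
each of the form $\bigl(\binom{s}{(s\pm1)/2+i-j}\bigr)_{i,j=1}^a$. By the dual
Jacobi--Trudi identity, each block has determinant equal to the number of plane
partitions in an $a\times\frac{s-1}2\times\frac{s+1}2$ box. MacMahon's formula gives
\[
|t|=\prod_{r=1}^{s-1}\Bigl(\frac{r+a}{r}\Bigr)^{e\min(r,s-r)} .
\]
On the other hand, $\zeta^{2\ell}=1$. So as $q\to\zeta$, the factor of $\Cat_\ell(q)$
indexed by $(i,j)$ tends to $1$ if $d\nmid i+j$, and to $(r+a)/r$ if $i+j=dr$. There are
$e\min(r,s-r)$ pairs $1\le i\le j\le es-1$ with $i+j=2er$. Hence $\Cat_\ell(\zeta)=|t|$.
\end{proof}

\subsection{Staircase flagged tableaux}
Let $N=n+2\ell+1$. A \textbf{chord} joins two distinct vertices of a convex $N$-gon; the
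sides of the polygon count as chords. A \textbf{face} is a set of chords in which no
$\ell+1$ cross pairwise in the interior. An \textbf{$\ell$-triangulation} is a maximal
face.

\begin{theorem}\label{thm:stair}
The $\ell$-triangulations of an $N$-gon under rotation, and the set
$\FT(sc_n,(\ell+1,\dots,\ell+n))$ under $\pro$, exhibit cyclic sieving with polynomial
$\Cat_\ell$ for the cyclic group of order $N$.
\end{theorem}

We use three known facts.
\begin{enumerate}
\item[(T1)] Every $\ell$-triangulation has $\ell(2N-2\ell-1)$ chords \cite{Na,DKM}.
\item[(T2)] A centrally symmetric $\ell$-triangulation contains exactly $\ell$ diameters
\cite{SoW}.
\item[(T3)] Consider the quotient of $\mathbb C[x_{ij}:1\le i<j\le N]$ by the Pfaffians of
the principal submatrices of size $2\ell+2$ of the skew-symmetric matrix $(x_{ij})$. The
monomials supported on faces form a basis of this quotient \cite{JW}.
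\end{enumerate}

Write $N=ds$. Call an object \emph{invariant} if rotation by $s$ steps fixes it, and let
$\mathrm{Fix}$ be the number of invariant $\ell$-triangulations. Define
\[
H(T)=\sum_G T^{2|G|/d},
\]
summed over the invariant multisets $G$ of chords whose support is a face. We will read
$\mathrm{Fix}$ from the pole of $H$ at $T=1$. The idea of applying rotation to such a
basis of symplectic invariants is due to M.~Rubey and Westbury \cite{RW}, who used it for
matchings and regular graphs.

\begin{lemma}\label{lem:molien}
For $0<T<1$, we have $H(T)=D^-_{2\ell+1}\bigl(|1+Tz^d|^{-2s}\bigr)$.
\end{lemma}

\begin{proof}
By the fundamental theorems of invariant theory, the ring in (T3) is the ring of
$\mathrm{Sp}(2\ell)$-invariant polynomials in vectors $v_1,\dots,v_N\in\mathbb C^{2\ell}$.
Here $x_{ij}=\omega(v_i,v_j)$ for the symplectic form $\omega$. Let $\gamma$ be the
substitution $v_i\mapsto v_{i+1}$ for $i<N$ and $v_N\mapsto-v_1$. It sends $x_{ij}$ to
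$x_{i+1,j+1}$ for $j<N$, and it sends $x_{iN}$ to $x_{1,i+1}$. So $\gamma$ permutes the
basis in (T3) by rotation, with no signs. By Molien's formula,
\[
H(t^d)=\int_{\mathrm{Sp}(2\ell)}\det(1-t\,h\otimes\gamma^s)^{-1}\,dh .
\]
The characteristic polynomial of $\gamma^s$ on $\mathbb C^N$ is $(x^d+1)^s$. Hence the
integrand is $\prod_{j=1}^\ell|1+t^dz_j^d|^{-2s}$.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $\eta=\ell$ if $d$ is even and $\eta=0$ if $d$ is odd. Put
$E=2\ell s-(\ell(2\ell+1)-\eta)/d$. Then
$\lim_{T\to1}(1-T^2)^EH(T)=2^{2\eta/d}\,\mathrm{Fix}$.
\end{lemma}

\begin{proof}
Every orbit of chords has size $d$, except that for even $d$ the diameters form short
orbits of size $d/2$. Group the terms of $H$ by support. An invariant face contributes a
product with a factor $T^2/(1-T^2)$ for each orbit of size $d$ and a factor $T/(1-T)$ for
each short orbit.

Diameters cross pairwise, so a face $F$ has some number $k\le\eta$ of chords in short
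orbits. It then has $(|F|+k)/d$ orbits. By (T1) and (T2), this number is at most $E$, with
equality exactly when $F$ is an $\ell$-triangulation. In that case $F$ has $2\eta/d$ short
orbits, and each contributes a factor $2$ to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stair}]
The bijection of L.~Serrano and Stump carries rotation to promotion on these flagged
tableaux; see \cite[Theorem~4.7]{SS} and \cite[Section~4.2]{BSV}. So it suffices to show
that $\mathrm{Fix}=\Cat_\ell(\zeta)$ for each primitive $d$th root of unity $\zeta$.

For $r\in\ZZ/d$, let $m_r$ count the integers in $[-\ell,\ell]$ congruent to $r$. Then
$m_r\le s$, and $m_0$ is odd. Put $\mu=m_{d/2}$ if $d$ is even and $\mu=0$ if $d$ is odd;
note that $\mu$ is even. Apply Lemma~\ref{lem:toep}(c) to Lemma~\ref{lem:molien}, and
then apply Lemma~\ref{lem:toep}(d) to each block. The blocks have poles at $T=1$ of the
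following orders:
\begin{itemize}
\item $m_r(2s-m_r)$ for each pair $\{r,-r\}$ with $r\neq-r$;
\item $\frac12(m_0-1)(2s-m_0)$ for the class $0$;
\item $\frac12\mu(2s-\mu)+\frac12\mu$ for the class $d/2$, which also gives a factor
$(1+T)^\mu$.
\end{itemize}
Since $\sum_r m_r=2\ell+1$, we obtain $\lim_{T\to1}(1-T^2)^{E'}H(T)=2^\mu\,\Pi$, where
\begin{gather*}
E'=2\ell s-\tfrac12\Bigl(\sum_rm_r^2-m_0-\mu\Bigr),\\
\Pi=D^-_{m_0}(\psi_{s-m_0})\,D^-_{\mu}(\psi_{s-\mu})
\prod_{0<r<d/2}D_{m_r}(\psi_{s-m_r}).
\end{gather*}
By Lemma~\ref{lem:pole}, $\mathrm{Fix}=0$ if $E>E'$, and
$\mathrm{Fix}=2^{\mu-2\eta/d}\,\Pi$ if $E=E'$.

\textbf{Case $2\ell+1=ad$:} Here $d$ is odd, every $m_r$ equals $a$, and $E=E'$. Put
$p=s-a$, so that $n=pd$. By Lemmas~\ref{lem:toep}(c) and~\ref{lem:cat}(a),
\[
\mathrm{Fix}=D_a^-(\psi_p)\,D_a(\psi_p)^{(d-1)/2}=D^-_{2\ell+1}(\psi_p(z^d))
=\Cat_\ell(\zeta).
\]

\textbf{Case $2\ell=ad$:} Put $p=s-a$, so that $n+1=pd$. The class of $\ell$ is its own
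negative and has $a+1$ elements. All other classes have $a$ elements. So
$\sum m_r^2=da^2+2a+1$, while $m_0+\mu$ equals $a+1$ for odd $d$ and $2a+1$ for even $d$.
In both cases $E=E'$. By Lemma~\ref{lem:toep}(a), the class of $\ell$ contributes to $\Pi$
the factor
\[
D^-_{a+1}(\psi_{p-1})=2^{-[a\text{ odd}]}D_a^+(\psi_p).
\]
If $d$ is odd, then $a$ is even and $\mathrm{Fix}=D_a^+(\psi_p)D_a(\psi_p)^{(d-1)/2}$. If
$d$ is even, then $\mu-2\eta/d=\mu-a=[a\text{ odd}]$, so
\[
\mathrm{Fix}=D_a^+(\psi_p)\,D_a^-(\psi_p)\,D_a(\psi_p)^{d/2-1}=D_a(\psi_p)^{d/2}.
\]
Each class of $I_{2\ell}$ modulo $d$ has $a$ elements. Exactly one class is its own
negative if $d$ is odd, and none is if $d$ is even. So by Lemmas~\ref{lem:toep}(c)
and~\ref{lem:cat}(b), in both cases
$\mathrm{Fix}=D^+_{2\ell}(\psi_p(z^d))=\Cat_\ell(\zeta)$.

\textbf{Case $d$ divides neither $2\ell$ nor $2\ell+1$:} We show that both sides vanish.
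If $d$ is even, then $\ell$ diameters cannot form orbits of size $d/2$, so
$\mathrm{Fix}=0$ by (T2). If $d$ is odd, write $2\ell+1=ad+c$ with $2\le c\le d-1$. Then
$c$ of the $m_r$ equal $a+1$ and the rest equal $a$, so
\[
2(E-E')=\frac{c(d-c+1)}{d}+a-m_0\ge\frac{(c-1)(d-c)}{d}>0 .
\]
Again $\mathrm{Fix}=0$.

Finally, $d\mid N$ gives $-2\ell\equiv n+1\pmod d$. So in Lemma~\ref{lem:cat}(c) we have
$1\le b\le d-2$ and $-2\ell\equiv b+1$. In particular, $b$ is odd if $d$ is even. Direct
counting gives
\[
A_b(-2\ell)=\lceil b/2\rceil,\qquad A_b(0)=\max\bigl(0,\,b+1-\lceil d/2\rceil\bigr).
\]
The conditions on $b$ imply $\lfloor b/2\rfloor+1<\lceil d/2\rceil$. Hence
$A_b(-2\ell)>A_b(0)$, and $\Cat_\ell(\zeta)=0$.
\end{proof}

By Theorem~\ref{thm:ranked} and the identification of posets in
\cite[Corollary~4.41]{BSV}, this also proves \cite[Conjecture~4.42]{BSV}, the form of
Theorem~\ref{thm:stair} for rowmotion on bounded partitions of $[n]\times[\ell]$.

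\end{document}
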